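\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}
\title[Rigidity of the equivalence of nonlinear diffusion flows]{Rigidity of the equivalence between porous medium and $p$-Laplacian flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the porous medium flow and the $p$-Laplacian flow are equivalent through a transformation, possibly nonlinear and nonlocal, that is differentiable at the zero solution. This happens only on the line, or between radial classes whose dimensions obey one of the two known rules. In those cases the semigroups are unitarily equivalent up to a constant factor. For nonradial flows we also exclude local transformations of every order.
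\end{abstract}

\maketitle

\section{Introduction}

The two standard models of nonlinear diffusion are the porous medium equation (PME)
\begin{equation}\label{pme}
u_t=\Delta(u^m),\qquad x\in\RR^n,\quad m>0,
\end{equation}
and the $p$-Laplacian equation (PLE)
\begin{equation}\label{ple}
v_t=\dv(|\nabla v|^{p-2}\nabla v),\qquad y\in\RR^N,\quad p>1.
\end{equation}
Solutions may change sign, and $u^m$ means $|u|^{m-1}u$. On the line, differentiation turns \eqref{ple} into \eqref{pme} with $p=m+1$. In higher dimensions the two theories remain very much alike, and one would like to know how far each is an image of the other.

S\'anchez and V\'azquez \cite{SV} proved that the radial selfsimilar solutions of both equations are governed by one quadratic phase plane. Their identification takes $p=m+1$ and changes the dimension from $n$ to one of
\begin{equation}\label{dims}
N_1=\frac{(n-2)(m+1)}{2m},\qquad N_2=\frac{(n-2)(m+1)}{n-2-nm}.
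\end{equation}
With Iagar \cite{ISV} they extended it to general radial solutions, by formulas of the type $v_y=Cr^au$, $y=r^\theta$. Radial equivalences for related equations are given in \cite{IS,PV}. All these works construct transformations. As far as we know, it has not been decided whether there are more than two options, or whether radial symmetry is needed. These are the questions treated here.

By a \emph{class} of data in dimension $d$ we mean one of the following:
\begin{itemize}
\item the \emph{radial} class, that is, functions of $r>0$ with the measure $r^{d-1}dr$, where $d>0$ is any real number;
\item the \emph{line}, that is, all functions on $\RR$;
\item a \emph{nonradial} class, that is, the functions on $\RR^d$, $d\ge2$, invariant under a closed subgroup of $O(d)$ which is not transitive on the sphere. The trivial group gives the unrestricted Cauchy problem.
\end{itemize}
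In each class the PME generates a contraction semigroup in $\dot H^{-1}$, and the PLE generates one in $L^2$. Let $S^1_t$, $S^2_t$ be two such flows, acting in $H_1$, $H_2$. A \emph{transformation} is any map $\Phi:H_1\to H_2$ that takes solutions to solutions, $\Phi S^1_t=S^2_t\Phi$. It has a \emph{differential} $L$ at zero if $L$ is a bounded linear operator and $\Phi(\varepsilon u)/\varepsilon\to Lu$ as $\varepsilon\downarrow0$, for each $u$. It is an \emph{equivalence} if $L$ is invertible. We do not assume that $\Phi$ is local, order preserving or continuous. Our main result is the following.

\begin{theorem}\label{main}
Let $m>0$, $m\ne1$ and $p>1$. Consider the PME on a class in dimension $n$ and the PLE on a class in dimension $N$.

{\rm(a)} The two flows are equivalent if and only if $p=m+1$ and either both classes are the line, or both are radial with $n>2$ and $N\in\{N_1,N_2\}$.

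{\rm(b)} In these cases an equivalence is given by a constant multiple of a unitary operator: the primitive on the line, and the operator $U_i$ of \eqref{U} when $N=N_i$. The differential of every equivalence from the PME to the PLE is one of these operators, up to a sign, a scaling $u\mapsto u_\lambda=\lambda^{2/(1-m)}u(\lambda\,\cdot)$ and, on the line, an isometry of $\RR$.

{\rm(c)} If one of the flows acts on a nonradial class, no transformation from it to the other flow has a nonzero differential at zero.
\end{theorem}

Changes of variables that depend on the solution, such as hodograph or Lagrangian ones, need not act on the whole phase space, and so escape this theorem. In one dimension they do give new relations, cf.\ \cite{So}. In several dimensions they cannot link the two flows, even through an auxiliary potential. The terms in the next statement are defined in Section~\ref{sec.local}.

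\begin{theorem}\label{local}
Let $d\ge2$, $m\ne1$ and $p\ne2$. No scalar evolution equation in $d$ space variables admits nondegenerate differential substitutions, of any orders, into both the PME and the PLE in $\RR^d$. In particular, there is no such substitution from either of these equations to the other.
\end{theorem}

The linear case is a true exception: for $m=1$, $p=2$ and $n=N$, the operator $(-\Delta)^{-1/2}$ is an equivalence without any symmetry. Section~\ref{sec.app} shows that linearity of the differential cannot be dropped in (c). We do not decide whether the flows can be conjugate through a homeomorphism that has no invertible differential at zero.

The operators $U_i$ are integrated forms of the formulas of \cite{ISV}. What is new is their Hilbert space meaning, the exact range in which they conjugate the Cauchy problems, and all the converse statements. The main step is that a linear transformation must be a multiple of an isometry, both for the Hilbert norm and for the energy. For linear diffusions, results of this kind are known for order isomorphisms \cite{ABE,LSW}. Here the nonlinearity replaces the order assumption. We then use the theory of $L^p$ isometries and projections of Lamperti \cite{La} and Ando \cite{An}.

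Section~\ref{sec.lin} reduces the problem to linear maps. Sections~\ref{sec.pme} and~\ref{sec.ple} prove (c), and Section~\ref{sec.eq} proves (a) and (b).

\section{Reduction to linear transformations}\label{sec.lin}

All functions and sets are understood to have the symmetry of the class. Let $\TT$ be the space of smooth compactly supported functions (even in $r$ in the radial class).

For the PLE we put $H=L^2$ and $Du=\nabla u$. In the radial class this is the distributional derivative on $(0,\infty)$. For the PME we put $Du=u$, we write $p$ for $m+1$, and we let $H=\dot H^{-1}$ be the dual of $\TT$ with the norm $\|\nabla\varphi\|_2$. In this case $\Delta\TT$ is dense in $H$, and the scalar product satisfies
\begin{equation}\label{riesz}
(u,\Delta\varphi)=-\langle u,\varphi\rangle,\qquad u\in H,\ \varphi\in\TT.
\end{equation}
For both equations we set
$$
V=\{u\in H: Du\in L^p\},\qquad [u]=\|Du\|_p,\qquad B(u,w)=\int|Du|^{p-2}Du\cdot Dw .
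$$
The energy $E(u)=[u]^p/p$, extended by $+\infty$ outside $V$, is convex, lower semicontinuous and densely defined. Its subdifferential $A$ is characterized by $(Au,w)=B(u,w)$ for all $w\in V$, and $S_t$ is the contraction semigroup generated by $-A$.

We recall from \cite{Br} that the orbit of $u$ has a right derivative at $t=0$ exactly when $u\in D(A)$, that this derivative is $-Au$, and that
\begin{equation}\label{diss}
E(u)=\int_0^\infty\|\partial_tS_tu\|^2\,dt\in[0,\infty].
\end{equation}
The orbits of an even convex functional converge strongly to a minimizer \cite{Bru}, so $S_tu\to0$ as $t\to\infty$. By homogeneity, $S_t(\varepsilon u)=\varepsilon S_{\varepsilon^{p-2}t}u$.

Two elementary facts will be used. First, if $g$ lies in $L^{p'}$ or $L^\infty$ and $\int g\Delta\varphi=0$ for all $\varphi\in\TT$, then $g$ is constant. This is Liouville's theorem; in the radial class the hypothesis gives $r^{n-1}g'=0$. In particular, for the PME, $V$ is dense in $L^p$.

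Second, call $f,g\in L^p$ \emph{disjoint} if $|f||g|=0$ a.e. For $p\ne2$, and for scalar or vector functions, this is equivalent to
\begin{equation}\label{clark}
\|f+g\|_p^p+\|f-g\|_p^p=2\|f\|_p^p+2\|g\|_p^p .
\end{equation}
Indeed, $\frac12(|f+g|^p+|f-g|^p)\ge(|f|^2+|g|^2)^{p/2}\ge|f|^p+|g|^p$ for $p>2$, both inequalities are reversed for $p<2$, and the second is strict unless $|f||g|=0$.

From now on, the indices $1$ and $2$ on $H,V,A,B,E,p$ refer to the source and the target of a transformation.

\begin{lemma}\label{blow}
If a transformation has a differential $L\ne0$ at zero, then $p_1=p_2$ and $L$ is itself a transformation.
\end{lemma}

\begin{proof}
The maps $\Phi_\varepsilon(u)=\Phi(\varepsilon u)/\varepsilon$ satisfy $\Phi_\varepsilon S^1_t=S^2_{\varepsilon^{p_2-p_1}t}\Phi_\varepsilon$. Let $\varepsilon\to0$ and use the contraction property. If $p_2>p_1$ we get $LS^1_tu=Lu$, and $t\to\infty$ gives $L=0$. If $p_2<p_1$ we get $LS^1_tu=0$ for $t>0$, and $t\to0$ gives $L=0$. Hence $p_1=p_2$ and $LS_t^1=S_t^2L$.
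\end{proof}

Until the end of Section~\ref{sec.eq}, $L\ne0$ is a bounded linear transformation and $p=m+1\ne2$.

\begin{lemma}\label{dual}
The maps $L:V_1\to V_2$ and $L^*:V_2\to V_1$ are well defined and bounded for the norms $[\,\cdot\,]$, and
\begin{equation}\label{star}
B_2(Lu,w)=B_1(u,L^*w),\qquad u\in V_1,\ w\in V_2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{diss}, $E_2(Lu)\le\|L\|^2E_1(u)$. For $u\in D(A_1)$, differentiation at $t=0$ gives $A_2Lu=LA_1u$. Thus
\begin{equation}\label{pre}
(A_1u,L^*w)=B_2(Lu,w)\le C[u]^{p-1}[w],\qquad w\in V_2.
\end{equation}
Let $J_\delta=(I+\delta A_1)^{-1}$ and take $u=J_\delta L^*w$. The left side of \eqref{pre} equals $[u]^p+\delta\|A_1u\|^2$, so $[J_\delta L^*w]\le C[w]$. Letting $\delta\to0$, lower semicontinuity gives $[L^*w]\le C[w]$. Now \eqref{pre} yields \eqref{star} for $u\in D(A_1)$.

If $u\in V_1$, then $J_\delta u\to u$ in $H_1$ and $[J_\delta u]\le[u]$. By uniform convexity $DJ_\delta u\to Du$ in $L^p$, and \eqref{star} follows.
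\end{proof}

The next lemma uses $m\ne1$. We write $Q=L^*L$.

\begin{lemma}\label{disj}
If $u_1,u_2\in V_1$ and $Du_1$, $Du_2$ are disjoint, then $B_1(u_1,Qu_2)=0$.
\end{lemma}

\begin{proof}
Put $q_{ij}=B_1(u_i,Qu_j)$ and $f(a,b)=E_2(L(au_1+bu_2))$ for $a,b>0$. By \eqref{star} and disjointness,
$$
f_a=a^mq_{11}+b^mq_{21},\qquad f_b=a^mq_{12}+b^mq_{22}.
$$
The equality of mixed derivatives gives $b^{m-1}q_{21}=a^{m-1}q_{12}$ for all $a,b>0$. Hence $q_{12}=0$.
\end{proof}

\section{Analysis of transformations from the PME}\label{sec.pme}

In this section the source is the PME and the target is the PLE, in arbitrary classes. By density, $Q$ and $T=\nabla L$ extend to bounded operators defined on $L^p$. They satisfy
\begin{equation}\label{TQ}
\int|Tu|^{p-2}Tu\cdot Tw=\int u^m\,Qw,\qquad u,w\in L^p,
\end{equation}
so the proof of Lemma~\ref{disj} applies to all disjoint $u_1,u_2\in L^p$. It follows that $Q(1_Ku)$ vanishes outside $K$ for every Borel set $K$. Thus $Q$ commutes with multiplication by indicator functions, and is therefore multiplication by a bounded function $\gamma$.

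Since $Q$ is selfadjoint in $H_1$, \eqref{riesz} gives $\int\gamma\varphi\Delta\psi=\int\gamma\psi\Delta\varphi$ for $\varphi,\psi\in\TT$. Taking $\varphi=1$ near the support of $\psi$, we get $\int\gamma\Delta\psi=0$. So $\gamma$ is a constant, which is positive because $L\ne0$, and
\begin{equation}\label{iso}
L^*L=\gamma I,\qquad \|Tu\|_p^p=\gamma\|u\|_p^p .
\end{equation}

\head{The form of the transformation.} We follow Lamperti's argument \cite{La}. By \eqref{clark} and \eqref{iso}, $T$ preserves disjointness. Fix a positive $u_0\in L^p$ and let $\Omega=\{Tu_0\ne0\}$. Then $T(1_Ku_0)=1_{\Omega_K}Tu_0$ for some $\Omega_K\subset\Omega$. The map $K\mapsto\Omega_K$ preserves complements and countable unions modulo null sets, and $\Omega_K$ is null exactly when $K$ is.

The space of orbits of the source class is a standard Borel space. By Sikorski's theorem \cite[Theorem 15.9]{Ke}, $\Omega_K=\tau^{-1}(K)$ for a measurable map $\tau$ from $\Omega$ to that space. By linearity and density,
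\begin{equation}\label{lamp}
Tu=h\;u\circ\tau,\qquad u\in L^p,
\end{equation}
where the vector field $h=Tu_0/(u_0\circ\tau)$ is nonzero on $\Omega$ and is set to zero elsewhere.

Put $k=|h|^{p-2}h$, and for $\varphi\in\TT$ let $F_\varphi=k\,\varphi\circ\tau$. Extend \eqref{star} to $u\in L^p$ and take $u=\varphi^{1/m}$. By \eqref{riesz},
$$
\int F_\varphi\cdot\nabla w=\int\varphi\,L^*w=-\int w\,L\Delta\varphi,\qquad w\in V_2 .
$$
Together with \eqref{lamp}, this gives in the sense of distributions
\begin{equation}\label{key}
\dv F_\varphi=L\Delta\varphi\in V_2,\qquad \nabla\dv F_\varphi=h\,(\Delta\varphi)\circ\tau .
\end{equation}

Moreover $F_\varphi\in W^{1,2}_{\rm loc}$. If the target is radial or the line, this follows from \eqref{key}. Otherwise, $T(\varphi^{1/m})$ is an $L^p$ limit of gradients, hence equals $\nabla v$ for some $v\in W^{1,p}_{\rm loc}$, and $F_\varphi=|\nabla v|^{p-2}\nabla v$. We then use the theorem of Cianchi and Maz'ya \cite[Theorem 2.1]{CM}: for $N\ge2$ and $p>1$, if $\Delta_pv\in L^2_{\rm loc}$ then $|\nabla v|^{p-2}\nabla v\in W^{1,2}_{\rm loc}$. (It is stated there for limits of solutions with smooth right-hand sides. Our $v$ is such a limit in $W^{1,p}$ of any ball: solve the Dirichlet problem with boundary values $v$ and mollified right-hand side, which converges both in $L^2$ and in $W^{-1,p'}$.)

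\head{Nonradial classes.} Suppose that the source class is nonradial. Let $f_1=|x|^2$. Averaging over the group a function that separates two orbits on the unit sphere, we get a smooth invariant $f_2$ that is not constant on the sphere. The sphere is connected, so $\nabla f_1$ and $\nabla f_2$ are linearly independent on some nonempty bounded invariant open set $K$. The set $\Omega_K$ has positive measure.

We compute on $\Omega_K$ with approximate derivatives. For Sobolev functions they exist a.e.\ and agree with the weak derivatives \cite[Section 6.1]{EG}. They obey the usual rules of calculus, and they coincide a.e.\ on any set where the functions coincide.

Take $\chi\in\TT$ equal to $1$ on $K$. Let $f=\alpha f_1+\beta f_2$, $g=f\circ\tau$, and $v_j=\dv F_{\chi f^j}$ for $j=0,1,2$. On $\Omega_K$ we have $F_{\chi f^j}=kg^j$ with $k\ne0$. So $k$ and $g$ are approximately differentiable a.e.\ there, and $v_j=g^j\dv k+k\cdot\nabla(g^j)$. Consequently
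$$
v_1-gv_0=k\cdot\nabla g,\qquad v_2=2gv_1-g^2v_0 .
$$
Differentiating the second identity, we obtain
$$
\nabla v_2-2g\nabla v_1+g^2\nabla v_0=2(k\cdot\nabla g)\nabla g .
$$
By \eqref{key} the left side is $h\,(\Delta (f^2)-2f\Delta f)\circ\tau$. Therefore
\begin{equation}\label{rank}
(k\cdot\nabla g)\,\nabla g=h\,|\nabla f|^2\circ\tau\qquad\text{a.e.\ in }\Omega_K.
\end{equation}
Both sides are quadratic in $(\alpha,\beta)$, so at almost every point \eqref{rank} holds for all $(\alpha,\beta)$. At such a point choose $(\alpha,\beta)\ne0$ with $k\cdot\nabla g=0$. Then $\nabla f$ vanishes somewhere in $K$, a contradiction. This proves Theorem~\ref{main}(c) for transformations from the PME.

\section{Analysis of transformations from the PLE}\label{sec.ple}

Now the source is the PLE on a nonradial class, and the target is the PME on any class. Again we first show that $Q$ is scalar.

Let $v\in\TT$, and let $0\le\eta\in\TT$ have support disjoint from that of $\nabla v$. Since $m\ne1$, there is a smooth periodic function $\psi$ such that $(\psi')^m$ has mean $c\ne0$. For smooth invariant $f$, apply Lemma~\ref{disj} to $u_1=\eta\,\psi(\lambda f)/\lambda$ and $u_2=v$. As $\lambda\to\infty$,
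$$
|\nabla u_1|^{p-2}\nabla u_1=\eta^m\,(\psi'(\lambda f))^m\,|\nabla f|^{p-2}\nabla f+o(1)
$$
uniformly. The coarea formula and the Riemann--Lebesgue lemma give
$$
c\int\eta^m|\nabla f|^{p-2}\nabla f\cdot\nabla Qv=0 .
$$
Letting $f$ run over mollifications of $Qv$, we find $\int\eta^m|\nabla Qv|^p=0$. So $Qv$ is locally constant outside the support of $\nabla v$.

Consider the sets $O_\rho=\{r\vartheta:|\vartheta|=1,\ 0\le r<\rho(\vartheta)\}$, with $\rho$ smooth, positive and invariant. Approximate $1_{O_\rho}$ in $L^2$ by test functions whose gradients are supported near $\partial O_\rho$. We see that $Q1_{O_\rho}$ is constant in $O_\rho$ and constant outside it. The outer constant is zero, because $Q1_{O_\rho}\in L^2$. So each $1_{O_\rho}$ is an eigenvector of the selfadjoint operator $Q$. No two of them are orthogonal, hence they share one eigenvalue $\gamma$. Their limits include the indicators of all invariant sectors of balls centered at $0$, so their span is dense. Thus $Q=\gamma I$ with $\gamma>0$, and \eqref{star} gives $[Lv]^p=\gamma[v]^p$.

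\head{A contractive projection.} The operator $P=\gamma^{-1}LL^*$ projects $V_2$ onto $LV_1$. If $w\in V_2$ and $v=\gamma^{-1}L^*w$, then \eqref{star} yields
$$
[Pw]^p=\gamma[v]^p=B_1(v,L^*w)=B_2(Pw,w)\le[Pw]^{p-1}[w].
$$
So $P$ extends to a contractive projection of $L^p$. The range of such a projection is linearly isometric to the $L^p$ space of some measure \cite{An,Tz}. Hence the same is true of the closure $\mathcal G$ of $\nabla V_1$ in $L^p(\RR^N;\RR^N)$.

In a scalar $L^p$ space, given disjoint $g_1,g_2$, every element is the sum of one disjoint from $g_1$ and one disjoint from $g_2$. By \eqref{clark}, $\mathcal G$ inherits this property. Take $g_1=\nabla(1-|y|)_+$ and $g_2=\nabla\min\{1,e^{1-|y|}\}$. We conclude that $1_{\{|y|<1\}}\nabla w\in\mathcal G$ for every $w\in\TT$. The elements of $\mathcal G$ are curl free, so the tangential gradient of $w$ vanishes on the unit sphere. In a nonradial class this is false for some $w$. The proof of Theorem~\ref{main}(c) is complete.

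\section{Equivalence}\label{sec.eq}

\noindent{\bf Construction.} A linear bijection that multiplies the squared norm and the energy by the same positive constant conjugates the subdifferentials, hence the flows. On the line, $v\mapsto v'$ is such a map from $L^2$ onto $\dot H^{-1}$.

In the radial class, the elements of $\dot H^{-1}$ are the forms
$$
\langle u,\varphi\rangle=-\int_0^\infty M\varphi'\,dr,\qquad \|u\|^2=\int_0^\infty M^2r^{1-n}\,dr<\infty .
$$
We have $u\in V$ exactly when $r^{1-n}M'\in L^p(r^{n-1}dr)$ and $M(0+)=0$, and then $u=r^{1-n}M'$. For $n\ge2$ the condition $M(0+)=0$ follows from $\|u\|<\infty$.

For $n>2$, let $W\in L^2(r^{n-3}dr)$ be the solution of $W'=-r^{2-n}M'$. For $u\in\TT$ it is $\int_r^\infty u(s)s\,ds$. To see that $W$ exists and is unique, put $a=(n-2)/2$, $M=r^af(\log r)$ and $W=r^{-a}g(\log r)$. The equation becomes $ag-g'=af+f'$, that is,
$$
\hat g(\xi)=\frac{a+i\xi}{a-i\xi}\,\hat f(\xi).
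$$
So $M\mapsto W$ is unitary from $L^2(r^{1-n}dr)$ onto $L^2(r^{n-3}dr)$. This is a form of the classical unitarity of the identity minus the Ces\`aro operator \cite{BHS}.

Let $\theta_1=2m/(m+1)$ and $\theta_2=(n(m-1)+2)/(m+1)$, so that $N_1\theta_1=n-2=-N_2\theta_2$. Whenever $0<N_i<\infty$, define
\begin{equation}\label{U}
(U_1u)(r^{\theta_1})=c_1W(r),\qquad (U_2u)(r^{\theta_2})=c_2M(r),\qquad c_i=|\theta_i|^{p/(p-2)}.
\end{equation}
We have $p(2-\theta_1)=2$ and $p(n-\theta_2)=2n-2$. The change of variable $y=r^{\theta_i}$ then gives, in dimension $N_i$,
$$
\|U_iu\|^2=c_i^2|\theta_i|\,\|u\|^2,\qquad [U_iu]^p=c_i^p|\theta_i|^{1-p}\int_0^\infty|r^{1-n}M'|^p\,r^{n-1}dr,
$$
and the two factors are equal. For $n>2$ the last integral is $[u]^p$, whether finite or not, and $U_i$ is onto. So $U_i$ is an equivalence. We also record that, for $u\in V$,
\begin{equation}\label{der}
(U_iu)'(y)=\pm|dr/dy|^{2/(1-m)}\,u(r).
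\end{equation}

\head{There are no other options.} Let $L$ be the differential of an equivalence. Both $L$ and $L^{-1}$ are linear transformations. So we may take the PME as the source, and by part (c) neither class is nonradial. Let $I$ and $J$ be the space intervals of the PME and the PLE; each is $(0,\infty)$ or $\RR$. By Lemma~\ref{dual}, $LV_1=V_2$. The range of $T$ is thus dense as well as closed, so $T$ maps onto $L^p(J,y^{N-1}dy)$, and $\Omega$ has full measure.

\smallskip\noindent(i) \emph{Regularity.} By \eqref{key}, $F_\varphi\in W^{2,p}_{\rm loc}(J)\subset C^1(J)$. Changing $\Omega$ by a null set, we may take it to be the open set where $F_\varphi\ne0$ for some $\varphi\in C_c^\infty(I)$. Near a point where $F_\varphi\ne0$ we have $k=F_\chi\ne0$ and $k\tau=F_{r\chi}$, for any $\chi\in C_c^\infty(I)$ equal to $1$ on the support of $\varphi$. So $k,\tau\in W^{2,p}_{\rm loc}(\Omega)$, with $k\ne0$ and $\tau\in I$. Equation \eqref{key} reads
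\begin{equation}\label{ode}
\big(y^{1-N}(y^{N-1}k\,\varphi\circ\tau)'\big)'=h\,(\Delta\varphi)\circ\tau .
\end{equation}
The coefficient of $\varphi''$ gives $k\tau'^2=h$, that is,
\begin{equation}\label{tau}
\tau'^2=|h|^{1-m}=|k|^{(1-m)/m}.
\end{equation}
In particular $\tau$ is a local diffeomorphism. It is injective: if $\tau(y_1)=\tau(y_2)$, every $Tu$ that vanishes near $y_1$ vanishes near $y_2$, and $T$ is onto.

\smallskip\noindent(ii) \emph{The dimensions.} Let $z(r)=r^{2-n}$, or $z(r)=\log r$ if $n=2$. Put $Y=y^N$, and use in \eqref{ode} functions $\varphi$ that are locally equal to $1$ or to $z$. On each component of $\Omega$ we get
$$
k=y^{1-N}(aY+b),\qquad z\circ\tau=\frac{cY+e}{aY+b},\qquad ae\ne bc .
$$
Differentiate the second formula and use \eqref{tau}. The result is
\begin{equation}\label{alg}
|\tau|^{n-1}=C|Y|^{\nu}|aY+b|^{\omega},\qquad \nu=\frac{(1-N)(m+1)}{2mN},\quad \omega=\frac{3m+1}{2m}.
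\end{equation}
If $n=2$, the logarithmic derivative of \eqref{alg} is
$$
\frac{bc-ae}{(aY+b)^2}=\frac\nu Y+\frac{\omega a}{aY+b}.
$$
This is impossible, since the right side has only simple poles and vanishes at infinity.

If $n\ne2$, then $|\tau|^{n-1}=|z\circ\tau|^\mu$ with $\mu=(n-1)/(2-n)$. Let $P_0\ne P_\infty$ be the zero and the pole of $(cY+e)/(aY+b)$ on the Riemann sphere. Comparing the residues of the logarithmic differentials in \eqref{alg}, we find
$$
\mu\,\delta_{P_0}-(\mu+\omega)\,\delta_{P_\infty}=\nu\,\delta_0-(\nu+\omega)\,\delta_\infty .
$$
Since $\nu+\omega=1+(m+1)/(2mN)>0$, one of $P_0,P_\infty$ is $\infty$. Call the other $Y_0$. Then $\nu\delta_{Y_0}=\nu\delta_0$, so $Y_0=0$ unless $N=1$. There are two cases:
\begin{align*}
P_0=\infty:&\quad \mu=-\nu-\omega,\quad N=N_1,\quad z\circ\tau=C/(Y-Y_0),\quad k=C'y^{1-N}(Y-Y_0);\\
P_\infty=\infty:&\quad \mu=\nu,\quad N=N_2,\quad z\circ\tau=C(Y-Y_0),\quad k=C'y^{1-N}.
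\end{align*}
The first case requires $n>2$. In the second, $N=1$ if and only if $n=1$.

\smallskip\noindent(iii) \emph{The domains.} Suppose that a component of $\Omega$ has an endpoint $y_*\in J$. If $k$ had a nonzero limit at $y_*$ and $\tau$ a limit in $I$, continuity of the $F_\varphi$ would give $y_*\in\Omega$. By the formulas in (ii), the only remaining possibility is that $N=1$, $y_*=Y_0$, $I=(0,\infty)$ and $\tau\to0$ at $y_*$. As $\tau$ is injective, this can happen for at most one component. So $\Omega$ is connected, and having full measure it equals $J$. Also $\tau(J)=I$, because $T$ is injective.

Thus $\tau:J\to I$ is a diffeomorphism. By (ii), either $I=J=\RR$ and $\tau$ is affine, or $I=J=(0,\infty)$, $Y_0=0$, $N=N_i$ and $\tau(y)=\lambda y^{1/\theta_i}$. By \eqref{tau}, $h=\pm|\tau'|^{2/(1-m)}$. On the line this gives the form stated in (b). In the radial case \eqref{lamp} and \eqref{der} show that, for $u\in V_1$, the $L^2$ functions $Lu$ and $\pm U_iu_\lambda$ have the same derivative. Hence they are equal.

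\smallskip\noindent(iv) \emph{The origin.} It remains to exclude the radial class with $n<2$. There $i=2$ and $\theta_2>0$, so $M(0+)=0$ gives $(Lu)(0+)=0$ for all $u\in V_1$. This contradicts $LV_1=V_2\supset\TT$, and Theorem~\ref{main} is proved. \qed

\head{Some consequences.} (1) The operator $U_i$ turns a dilation by $\lambda$ into a multiple of a dilation by $\lambda^{\theta_i}$. So it maps a selfsimilar solution with space exponent $\beta$ to one with exponent $\theta_i\beta$, which is the rule of \cite{SV}.

\noindent(2) For $n>2$ the first branch always exists, and the second exists exactly when $m<(n-2)/n$. For $n<2$ the construction shows that $U_2$ conjugates the radial PME to the PLE with the extra condition $v(0,t)=0$.

\noindent(3) Every radial PLE flow with $p\ne2$ is equivalent to the radial PME with $n=2+2N(p-1)/p$. By composition, the radial PLE flows in dimensions $N\ne N'$ are equivalent if and only if $1/N+1/N'=(2-p)/p$. Thus the change of dimension found in \cite{SV} for the PLE is the only one.

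\section{Local transformations}\label{sec.local}

Consider an equation $w_t=F$ for one unknown $w(z,t)$, $z\in\RR^d$. Here $F$ is a \emph{differential function}, that is, a smooth function of $t$, $z$ and finitely many space derivatives $w_\alpha$, defined on an open set of jets. Derivatives of such functions are total derivatives, with $w_t$ replaced by $F$.

A \emph{differential substitution} into the PME consists of differential functions $(x,s,u)$, with $u\ne0$ and $\partial(x,s)/\partial(z,t)$ invertible, such that $u_s=\Delta_x(u^m)$ holds identically. A substitution $(y,\sigma,v)$ into the PLE is defined in the same way, with $q=\nabla_yv\ne0$.

A variation $\phi$ of $w$ changes a differential function $f$ by $f_*\phi=\sum_\alpha f_{w_\alpha}\partial^\alpha\phi$, and it obeys $\phi_t=F_*\phi$. The variations of $u$ and $v$ at fixed values of their own variables are
$$
R_1\phi=u_*\phi-\nabla_xu\cdot x_*\phi-u_s\,s_*\phi,\qquad
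R_2\phi=v_*\phi-\nabla_yv\cdot y_*\phi-v_\sigma\,\sigma_*\phi .
$$
They solve the linearized PME and the linearized PLE. A substitution is \emph{nondegenerate} if its operator $R_i$ is nonzero at each jet. This only says that the new solution does depend on $w$.

To prove Theorem~\ref{local}, suppose that both substitutions are defined and nondegenerate on a common open set of jets. We shrink this set whenever necessary, so that all orders and multiplicities below are constant. Let $r_i(\xi)\not\equiv0$ be the principal symbol of $R_i$. The space derivatives of $\phi$ at a point are arbitrary, so we may compare symbols once $\phi_t$ has been eliminated.

\smallskip\noindent(i) \emph{The two metrics agree.} Write the linearized PME in the variables $(z,t)$. Its second order part is a nonnegative quadratic form $c$ on covectors, which vanishes only on the line spanned by $ds$. Apply this equation to $R_1\phi$, and let $\ell$ be the order of $F_*$.

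If $\ell\le1$, the terms of top order show that $c$ vanishes on a subspace of dimension $d\ge2$, which is false. So $\ell\ge2$, and the terms of order $\ord R_1+2\ell$ give $c(dt)=0$. Hence $s=s(t)$, as is usual for transformations of evolution equations. The linearized PME now reads
$$
(R_1)_t+R_1F_*-\mathcal AR_1=0,
$$
where $\mathcal A$ is a second order operator in $z$ with definite symbol. Therefore $\ell=2$, and $F_*$ and $\mathcal A$ have the same principal symbol $a$. The terms of order $\ord R_1+1$ give
\begin{equation}\label{poisson}
\{a,r_1\}=b\,r_1,
\end{equation}
where $b$ is linear in $\xi$ and $\{\cdot,\cdot\}$ is the Poisson bracket in $(z,\xi)$. The same reasoning applies to the PLE. So $\sigma=\sigma(t)$, and the metric $g=a^{-1}$ has two expressions:
\begin{equation}\label{metric}
g=\frac{|u|^{1-m}}{m\,s'(t)}\,|dx|^2=\frac{\Gamma(q)(dy,dy)}{\sigma'(t)},
\end{equation}
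where
$$
\Gamma(q)(e,e)=|q|^{2-p}|e|^2-\kappa|q|^{-p}(q\cdot e)^2,\qquad \kappa=\frac{p-2}{p-1}.
$$

\smallskip\noindent(ii) \emph{A factor of $r_1$.} Take the variation of \eqref{metric} and write it in the coordinates $y$. The variations of $x$ and $y$ contribute a Lie derivative along a vector field $Z\phi$, where $Z$ is a differential operator:
$$
\frac{1-m}{u}\,(R_1\phi)\,\Gamma(q)+\mathcal L_{Z\phi}\,\Gamma(q)=\Gamma'(q)[\nabla_yR_2\phi].
$$
Let $j=\max\{\ord R_1,\ \ord Z+1,\ \ord R_2+1\}$. The terms of order $j$ give
$$
\rho_1(\xi)\,\Gamma(q)+\xi\otimes\zeta(\xi)+\zeta(\xi)\otimes\xi=\rho_2(\xi)\,\Gamma'(q)[\xi].
$$
The polynomials $\rho_1,\rho_2,\zeta$ are not all zero, and $\rho_i$ is a scalar multiple of $r_i$. Evaluating on $(e,e)$ with $e\ne0$ and $e\cdot\xi=0$, we obtain
$$
\rho_1(\xi)\,\Gamma(q)(e,e)=\rho_2(\xi)\,\frac{q\cdot\xi}{|q|^p}\Big((2-p)|e|^2+p\kappa\frac{(q\cdot e)^2}{|q|^2}\Big).
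$$
The last factor is nonzero for $\xi$ near $q$. So $\rho_1\equiv0$ would imply $\rho_2\equiv0$ and then $\zeta\equiv0$. Hence $\rho_1\not\equiv0$, and $r_1$ vanishes on the hyperplane $q\cdot\xi=0$.

\smallskip\noindent(iii) \emph{A constraint on $v$.} The linear form $\Lambda=\{a,v\}$ is a nonzero multiple of $q\cdot\xi$. Write $r_1=\Lambda^l\tilde r$, with $l\ge1$ and $\tilde r$ not divisible by $\Lambda$. By \eqref{poisson}, $\Lambda$ divides $\tilde r\{a,\Lambda\}$, hence it divides $\{a,\Lambda\}$.

Since $a$ generates the geodesic flow of $g$, this says that the $g$-Hessian of $v$ vanishes on vectors $e\perp q$. The $g$-gradient of $v$ is parallel to $q$, so the condition is
$$
0=(\mathcal L_q\Gamma(q))(e,e)=|q|^{2-p}\big(2\nabla^2v(e,e)+(2-p)|e|^2\,\nabla^2v(\hat q,\hat q)\big),\qquad \hat q=q/|q|.
$$
Summing over an orthonormal basis of $q^\perp$, we get the identity
$$
2\Delta_yv=C_0\,\nabla^2v(\hat q,\hat q),\qquad C_0=2+(d-1)(p-2).
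$$
Its variation has principal symbol $\big(2|\xi|^2-C_0(\hat q\cdot\xi)^2\big)\,r_2(\xi)$, which must vanish identically. But for $d\ge2$ both factors are nonzero polynomials. This contradiction proves the first assertion of Theorem~\ref{local}. For the second, take one of the substitutions to be the identity. \qed

\section{Application. The Yamabe case}\label{sec.app}

Let $n\ge3$ be an integer and $m=(n-2)/(n+2)$, so that $N_1=N_2=n$. For a suitable $C$, the PME has the Loewner--Nirenberg solution $(t_0-t)_+^{1/(1-m)}C(1+r^2)^{-(n+2)/2}$. The operator $U_1$ maps it to the PLE solution found in \cite{SV},
$$
(t_0-t)_+^{1/(1-m)}f(y),\qquad f(y)=C'\big(1+|y|^{2n/(n-2)}\big)^{-n/2}.
$$
This solution shows that some hypothesis at zero is needed in Theorem~\ref{main}(c).

Consider the PME with no symmetry. By the Sobolev inequality $\|u\|\le C[u]$, so every orbit satisfies $\frac{d}{dt}\|u\|^2=-2[u]^p\le-c\|u\|^p$. It therefore vanishes at a time $\Theta(u)\le C\|u\|^{1-m}$. By the contraction property, $|\Theta(u)-\Theta(w)|\le C\|u-w\|^{1-m}$. Since $\Theta(S_tu)=(\Theta(u)-t)_+$, the formula
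$$
\Phi(u)=\Theta(u)^{1/(1-m)}f
$$
defines a continuous transformation from the unrestricted PME to the PLE. It satisfies $\Phi(\varepsilon u)=|\varepsilon|\Phi(u)$. Its one-sided derivative at zero thus exists and is nonzero in every nonzero direction, but it is not linear.

\begin{thebibliography}{99}

\bibitem{An} T. Ando, Contractive projections in $L_p$ spaces, Pacific J. Math. 17 (1966), 391--405.

\bibitem{ABE} W. Arendt, M. Biegert, A. F. M. ter Elst, Diffusion determines the manifold, J. Reine Angew. Math. 667 (2012), 1--25.

\bibitem{Br} H. Brezis, Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert, North-Holland, 1973.

\bibitem{BHS} A. Brown, P. R. Halmos, A. L. Shields, Ces\`aro operators, Acta Sci. Math. (Szeged) 26 (1965), 125--137.

\bibitem{Bru} R. E. Bruck, Asymptotic convergence of nonlinear contraction semigroups in Hilbert space, J. Funct. Anal. 18 (1975), 15--26.

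\bibitem{CM} A. Cianchi, V. Maz'ya, Second-order two-sided estimates in nonlinear elliptic problems, Arch. Ration. Mech. Anal. 229 (2018), 569--599; arXiv:1703.07446.

\bibitem{EG} L. C. Evans, R. F. Gariepy, Measure Theory and Fine Properties of Functions, CRC Press, 1992.

\bibitem{IS} R. G. Iagar, A. S\'anchez, Radial equivalence and applications to the qualitative theory for a class of non-homogeneous reaction-diffusion equations, arXiv:2212.10644.

\bibitem{ISV} R. G. Iagar, A. S\'anchez, J. L. V\'azquez, Radial equivalence for the two basic nonlinear degenerate diffusion equations, J. Math. Pures Appl. 89 (2008), 1--24.

\bibitem{Ke} A. S. Kechris, Classical Descriptive Set Theory, Springer, 1995.

\bibitem{La} J. Lamperti, On the isometries of certain function-spaces, Pacific J. Math. 8 (1958), 459--466.

\bibitem{LSW} D. Lenz, M. Schmidt, M. Wirth, Geometric properties of Dirichlet forms under order isomorphisms, arXiv:1801.08326.

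\bibitem{PV} M. Parviainen, J. L. V\'azquez, Equivalence between radial solutions of different parabolic gradient-diffusion equations and applications, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 21 (2020), 303--359.

\bibitem{SV} A. S\'anchez, J. L. V\'azquez, Selfsimilar equivalence of porous medium and $p$-Laplacian flows, arXiv:0705.1714.

\bibitem{So} C. Sophocleous, Continuous and discrete transformations of a one-dimensional porous medium equation, arXiv:math/9910189.

\bibitem{Tz} L. Tzafriri, Remarks on contractive projections in $L_p$-spaces, Israel J. Math. 7 (1969), 9--15.

\end{thebibliography}
\end{document}
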